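\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Lattice self-similar sets can be Minkowski measurable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove the conjecture of Lapidus that a self-similar set of non-integer dimension satisfying the open set condition is Minkowski measurable only if it is non-lattice. For every sufficiently large $d$ we construct a self-similar set in $\R^d$, of dimension $d-1/4$ and with all contraction ratios powers of $1/16$, whose $t$-neighbourhood has volume asymptotic to a constant multiple of $t^{1/4}$. We also show that adding a condensation set of smaller dimension to a lattice system can create Minkowski measurability, and can destroy it.
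\end{abstract}

\section{Introduction}

This paper is about oscillations in the size of a fractal as the scale $t$ tends to zero. An inhomogeneous self-similar set is built from infinitely many scaled copies of one set, and so is the complement of many ordinary self-similar sets. Each copy contributes to the covering function, or to the volume of the $t$-neighbourhood, and one wants to know whether the sum oscillates. Fraser \cite{fraser} studied this problem for the exponent, that is, for the box dimensions. The central problem for the leading constant is a conjecture made by Lapidus in 1993: if all the scaling factors are powers of one number and the dimension is not an integer, then the sum must oscillate. We show that the conjecture is false. The oscillations of the different copies can cancel exactly.

\subsection{Inhomogeneous attractors and the conjecture of Lapidus}

By an iterated function system (IFS) we mean a finite family $\mathbb{I}=\{S_i\}_{i\in\mathcal{I}}$ of contracting similarities of $\R^d$. For each compact, possibly empty, \emph{condensation set} $C$ there is exactly one non-empty compact set $F_C$ with
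\[
F_C=\bigcup_{i\in\mathcal{I}}S_i(F_C)\ \cup\ C,
\]
see \cite{hutchinson, barndemko}. The set $F=F_\emptyset$ is the \emph{self-similar set} of $\mathbb{I}$, and $F_C$ is an \emph{inhomogeneous self-similar set}. It is the union of $F$ and the \emph{orbital set} $\bigcup_{\mathbf{i}}S_{\mathbf{i}}(C)$. Here $\mathbf{i}$ runs over all finite words, including the empty word, and $S_{\mathbf{i}}$ is the corresponding composition.

Under the open set condition, Fraser \cite{fraser} proved that the upper box dimension of $F_C$ is the larger of those of $F$ and $C$, and that the box dimension of $F_C$ exists whenever that of $C$ does. He also found that the lower box dimension depends on how the covering function of $C$ oscillates. Orgov\'anyi and Rutar \cite{OR} have since given a formula for it, and overlapping systems were studied in \cite{BFM}.

Once the box dimension exists, the next question is whether the volume of the $t$-neighbourhood is asymptotic to a multiple of a power of $t$. This property is called Minkowski measurability. It enters the spectral asymptotics of domains with fractal boundary \cite{LP}, and is one of the main subjects of the theory of complex dimensions \cite{LvF, LRZ}. The following is \cite[Conjecture 3]{lapidus}; see also \cite[Section 5.2]{gatzouras}. The terms are defined in Section \ref{defs}.

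\begin{conj}[Lapidus]\label{conj}
Let $F\subset\R^d$ be a self-similar set satisfying the open set condition, with dimension strictly between $d-1$ and $d$. Then $F$ is Minkowski measurable if and only if it is non-lattice.
\end{conj}

The conjecture is often stated for all non-integer dimensions; its history is described in \cite{KPW, KW}. Some restriction is needed, since a cube is a lattice self-similar set. That non-lattice sets are Minkowski measurable was shown on the line, under a separation assumption, by Lapidus \cite{lapidus} and Falconer \cite{falconer}, and in general by Gatzouras \cite{gatzouras}. These proofs use renewal theory, which Lalley \cite{lalley} had applied to covering functions.

In the lattice case renewal theory produces a periodic function in place of a constant, and the conjecture says that this function is never constant. Kombrink and Winter \cite{KW} completed the proof of this for $d=1$. For $d\geq2$ it is known when the gaps of $F$ have a polynomial or piecewise polynomial volume function, by results of Lapidus, Pearse and Winter \cite{LPW} and Kombrink, Pearse and Winter \cite{KPW}. Kesseb\"ohmer and Kombrink \cite{KK} showed that the analogous statement fails for non-linear conformal maps. To our knowledge Conjecture \ref{conj} itself was open for every $d\geq2$. We disprove it for all large $d$, see Theorem \ref{main}, and we draw consequences for inhomogeneous attractors in Theorem \ref{cond}.

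\subsection{Basic definitions and notation}\label{defs}

Write $r_i$ for the contraction ratio of $S_i$. The IFS is \emph{lattice} if the $r_i$ are all integer powers of a single number, and \emph{non-lattice} otherwise. It satisfies the \emph{open set condition} (OSC) if there is a non-empty bounded open set $U$ whose images $S_i(U)$ are disjoint subsets of $U$. By Schief's theorem \cite{schief}, $U$ can then be chosen to meet $F$. If such a $U$ can be found with $C\subseteq\overline U$, then $\mathbb{I}$ and $C$ satisfy the \emph{condensation open set condition} (COSC) of \cite{fraser}. Under the OSC, the Hausdorff and box dimensions of $F$ equal the \emph{similarity dimension} $s$, defined by $\sum_i r_i^s=1$.

Let $\mathcal{L}^d$ be Lebesgue measure, and write $x_+=\max\{x,0\}$.

\begin{defn}
For a non-empty compact set $A\subset\R^d$ let
\[
V_A(t)=\mathcal{L}^d\{x:\dist(x,A)\leq t\}.
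\]
The set $A$ is \emph{Minkowski measurable} if, for some $s$, the function $t^{s-d}V_A(t)$ has a positive finite limit as $t\to0$. In that case $s$ is the box dimension of $A$.
\end{defn}

\section{Results}

The counterexample is stated in Section \ref{mainsect}, and the results on condensation sets in Section \ref{condsect}.

\subsection{Self-similar sets}\label{mainsect}

\begin{thm}\label{main}
There is an integer $d_0$ such that for every $d\geq d_0$ there is an IFS on $\R^d$ with the following properties.
\begin{itemize}
\item[(1)] It satisfies the OSC, its contraction ratios are powers of $1/16$, and its similarity dimension is $s=d-1/4$.
\item[(2)] For some $c,\eps>0$, its self-similar set $F$ satisfies
\[
V_F(t)=c\,t^{1/4}+O(t^{1/4+\eps})\qquad(t\to0).
\]
\item[(3)] Every IFS which satisfies the OSC and has self-similar set $F$ is lattice.
\end{itemize}
In particular $F$ is Minkowski measurable, and Conjecture \ref{conj} is false.
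\end{thm}

Theorem \ref{main} is proved in Section \ref{mainproof}. Part (3) shows that the conjecture fails whether one regards being lattice as a property of the IFS or of the set. The constant $d_0$ is effective but very large, and we have not tried to reduce it.

The error term has a consequence for complex dimensions. A lattice set of non-integer dimension $s$ is expected to have non-real complex dimensions with real part $s$. Ours has none.

\begin{cor}
For the set in Theorem \ref{main}, the tube zeta function $\int_0^1t^{z-d-1}V_F(t)\,dt$ extends meromorphically to the half-plane $\operatorname{Re}z>s-\eps$, and its only pole there is $z=s$.
\end{cor}

\begin{proof}
By Theorem \ref{main} (2), it is the sum of $c/(z-s)$ and an integral which converges locally uniformly in this half-plane.
\end{proof}

We outline the construction. The set $F$ is a simplex with the orbit of an open polyhedron $G$ removed, and $V_F(t)$ is essentially a sum of rescaled copies of the volume of the inner $t$-neighbourhood of $\partial G$. If this volume is piecewise polynomial, then the limiting sum cannot be a multiple of $t^{1/4}$. This is what underlies the positive results quoted above.

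Most of $G$ consists of cubes, in numbers chosen to make the sum very close to a multiple of $t^{1/4}$. The remaining error is removed exactly by a relatively small number of non-convex polyhedra. Three observations make this possible.
\begin{itemize}
\item Being equidistant from two affine subspaces is a quadratic condition. In high dimensions, a system of such conditions can compute $t^{1/4}$ and can magnify a very small error to unit size. The idea of encoding arithmetic by geometric constraints is familiar from the universality theorems for configurations and linkages \cite{mnev, KM}.
\item The polyhedra come in complementary families whose total volume function is a polynomial on the relevant range. Sliding a block of cells inside each of them moves weight between the members of a family. This produces corrections with real coefficients of either sign.
\item The unwanted polynomial contribution is highly differentiable, so almost all of it can be offset by changing the numbers of cubes. What is left is small enough for the same polyhedra to correct.
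\end{itemize}

\subsection{Inhomogeneous self-similar sets}\label{condsect}

By \cite{fraser}, under the OSC a condensation set of box dimension less than $s$ has no effect on the box dimensions of the attractor. It can nevertheless switch the oscillations of the leading constant on or off.

\begin{thm}\label{cond}
Let $d\geq d_0$. Each of the following occurs for a lattice IFS on $\R^d$ with similarity dimension $d-1/4$ and a finite union $C$ of $(d-1)$-dimensional cubes, which together satisfy the COSC:
\begin{itemize}
\item[(1)] $F_\emptyset$ is Minkowski measurable and $F_C$ is not;
\item[(2)] $F_C$ is Minkowski measurable and $F_\emptyset$ is not.
\end{itemize}
\end{thm}

Theorem \ref{cond} is proved in Section \ref{condproof}. Our method needs a large ambient dimension, touching pieces and a rational value of $s$. It leaves the following open.

\begin{ques}
What is the least $d$ for which Conjecture \ref{conj} fails? Does the conjecture hold when the pieces $S_i(F)$ are disjoint, or when $s$ is irrational?
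\end{ques}

\section{Proofs}

\subsection{Preliminary results and notation}\label{prelim}

For a bounded open set $\Omega\subset\R^n$ and $t\geq0$, let $\Omega[t]$ be the set of points at distance greater than $t$ from $\R^n\setminus\Omega$. We call $H_\Omega(t)=\mathcal{L}^n(\Omega[t])$ the \emph{profile} of $\Omega$. Profiles add under disjoint unions and multiply under Cartesian products. An open cube of side $2a$ in $\R^d$ has profile $2^dT_a$, where
\[
T_a(t)=(a-t)_+^d.
\]
For a bounded function $H$ on $[0,\infty)$ with $H(t)-H(0)=O(t)$, define
\[
\Pi H(t)=\sum_{k\in\Z}2^{-k}\big(H(0)-H(16^kt)\big)\qquad(t>0).
\]
The series converges absolutely, and $\Pi H(16t)=2\,\Pi H(t)$. If $H(t)=(a-t)_+^m$ with $m\geq1$, then on any compact subinterval of $(0,\infty)$ the two tails of the series sum to a polynomial of degree at most $m$. In this case $\Pi H$ is therefore of class $C^{m-1}$, it is a polynomial of degree at most $m$ between consecutive points of $16^{\Z}a$, and its $m$th derivative jumps at these points.

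Our first lemma is a case of the standard renewal argument, compare \cite{gatzouras, KPW}.

\begin{lma}\label{renewal}
Let $\Delta\subset\R^d$ be a closed $d$-simplex. Let $\{S_i\}$ be an IFS such that the simplices $S_i(\Delta)$ lie in $\Delta$, have disjoint interiors and cover $\partial\Delta$. Suppose that $r_i=16^{-k_i}$, where the integers $k_i$ have greatest common divisor $1$, and that $s=d-1/4$. Put $G=\Delta\setminus\bigcup_iS_i(\Delta)$, and let $C\subset\overline G$ be a finite, possibly empty, union of closed $(d-1)$-dimensional cubes. Then, for some $u_\infty,\eps>0$,
\[
V_{F_C}(t)=u_\infty\,\Pi H_{G\setminus C}(t)+O(t^{1/4+\eps})\qquad(t\to0).
\]
In particular, $F_C$ is Minkowski measurable if and only if $\Pi H_{G\setminus C}$ is a constant multiple of $t^{1/4}$.
\end{lma}

\begin{proof}
Since $\partial\Delta\subseteq\bigcup_iS_i(\partial\Delta)$, we have $\partial\Delta\subseteq F$. The set $G$ is open and $\partial G\subseteq\bigcup_iS_i(\partial\Delta)\subseteq F$. As $s<d$, the set $G$ is non-empty and $F_C$ is null. The set $\Delta\setminus F$ is the disjoint union of the sets $S_{\mathbf{i}}(G)$. Hence $\Delta\setminus F_C$ is the disjoint union of the open sets $S_{\mathbf{i}}(G\setminus C)$, whose boundaries lie in $F_C$.

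Write $H=H_{G\setminus C}$, and let $u_k$ be $16^{-ks}$ times the number of words with contraction ratio $16^{-k}$. Points outside $\Delta$ contribute $O(t)$ to $V_{F_C}(t)$, so
\[
V_{F_C}(t)=\sum_{k\geq0}u_k2^{-k}\big(H(0)-H(16^kt)\big)+O(t).
\]
The generating function of $(u_k)$ is $1/(1-\sum_ir_i^sz^{k_i})$. Its only pole in the closed unit disc is a simple pole at $1$. Thus $u_k=u_\infty+O(16^{-2\eps k})$ for some $u_\infty>0$ and $\eps\in(0,1/2)$. Since $H(0)-H(t)=O(t^{1/4+\eps})$ for all $t>0$, replacing $u_k$ by $u_\infty$ and adding the terms with $k<0$ changes the sum by $O(t^{1/4+\eps})$. The last statement follows because $t^{-1/4}\Pi H(t)$ is continuous, positive and invariant under $t\mapsto16t$.
\end{proof}

For $\delta>0$, the hyperplanes $x_i\in\delta\Z$ and $x_i\pm x_k\in2\delta\Z$ $(i\neq k)$ triangulate $\R^n$. We call the closed $n$-simplices of this triangulation \emph{$\delta$-cells}. The arrangement is invariant under reflection in the hyperplanes $x_i\in\delta\Z$, so every $\delta$-cell is congruent to $\delta\Delta_n$, where
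\[
\Delta_n=\{0\leq x_1\leq\dots\leq x_n\leq1\}.
\]
For a positive integer $m$, a $\delta$-cell is the union of $m^n$ of the $(\delta/m)$-cells. A product of two $\delta$-cells is a union of $\delta$-cells.

A bounded open set is \emph{$\delta$-cellular} if its complement is a union of $\delta$-cells. Its closure is then the union of the remaining cells. This class of sets is closed under products, under translation by $2\delta\Z^n$, and under finite unions of sets with disjoint closures.

\begin{lma}\label{poly}
For each $n$ there is $t_n>0$ with the following property. If $\Omega\subset\R^n$ is $L$-cellular and $f$ is a polynomial on $\R^n$, then $\int_{\Omega[t]}f$ agrees on $[0,Lt_n]$ with a polynomial in $t$ of degree at most $n+\deg f$.
\end{lma}

\begin{proof}
By scaling, assume $L=1$. For each vertex $v$ of the triangulation, let $h_v$ be the function which is affine on each cell, equals $1$ at $v$ and vanishes at all other vertices. These functions have a common Lipschitz constant $b$. Put $t_n=1/((n+2)b)$ and let $0<t\leq t_n$. The case $t=0$ follows by taking a limit.

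Fix a cell with vertex set $\mathcal{V}$. For non-empty $\mathcal{U}\subseteq\mathcal{V}$, consider the part $X$ of the cell where $h_v>bt$ exactly for $v\in\mathcal{U}$. These parts partition the cell, so it suffices to treat the integral over $X\cap\Omega[t]$.

Let $o$ be the barycentre of $\mathcal{U}$, and let $O=\{h_v>0\text{ for all }v\in\mathcal{U}\}$. Only cells containing $\mathcal{U}$ meet $O$. For such a cell $\sigma$, let $\hat\sigma$ be the cone over $\sigma$ with apex $o$. We claim that $\hat\sigma\cap O=\sigma\cap O$. Indeed, a point $y\in\hat\sigma\cap O$ lies in a cell $\sigma'$ containing $\mathcal{U}$. The segment $[o,y]\subseteq\sigma'$ has an initial piece in the face $\sigma\cap\sigma'$ of $\sigma'$, and hence lies entirely in that face.

For $x\in X$, the closed ball of radius $t$ about $x$ lies in $O$. So $x\in\Omega[t]$ if and only if $x$ has distance greater than $t$ from a fixed, possibly empty, union of cones $\hat\sigma$. This union is invariant under dilations about $o$ and under translations parallel to the face spanned by $\mathcal{U}$. Parametrise $X$ by
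\[
x=t\sum_{v\in\mathcal{V}\setminus\mathcal{U}}\mu_v\,v+bt\sum_{v\in\mathcal{U}}v+\ell y,\qquad \ell=1-t\sum_{v\in\mathcal{V}\setminus\mathcal{U}}\mu_v-bt|\mathcal{U}|>0,
\]
where $\mu\in[0,b]^{\mathcal{V}\setminus\mathcal{U}}$ and $y$ lies in the relative interior of that face. By the two invariances, the condition $x\in\Omega[t]$ depends only on $\mu$, and not on $y$ or $t$. The point $x$ is affine in $t$, and the Jacobian is a constant multiple of $t^{|\mathcal{V}\setminus\mathcal{U}|}\ell^{|\mathcal{U}|-1}$, which has degree $n$ in $t$. The lemma follows.
\end{proof}

\begin{lma}\label{quad}
There are a power of two, $K$, and a number $\eps_0>0$, depending only on $d$, with the following property. If $\rho$ is continuous and positive on $[a,a+\eta]$ and $|\rho/\rho(a)-1|\leq\eps_0$, then there are $m_1,\dots,m_K>0$ such that
\[
\sum_{k=1}^Km_k\,f(a+k\eta/K)=\int_a^{a+\eta}f\rho
\]
for every polynomial $f$ of degree at most $d$.
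\end{lma}

\begin{proof}
Normalise so that the interval is $[0,1]$ and $\rho(0)=1$. We look for $m_k=(1+q(k/K))/K$ with $q$ a polynomial of degree at most $d$. Taking $f=1,x,\dots,x^d$ gives a linear system for the coefficients of $q$. As $K\to\infty$, its matrix tends to the invertible Gram matrix of these monomials in $L^2[0,1]$. Its right-hand side is $O(\eps_0+1/K)$. So $|q|<1$ on $[0,1]$ if $K$ is large and $\eps_0$ is small.
\end{proof}

\emph{Standing notation.} Fix $d\geq d_0$, where $d_0\geq20000$ is an absolute constant determined in Section \ref{corrproof}. Choose $N\in\{4004,4005\}$ with $d-N$ even. Let $\eta$ be a power of $1/16$ which is sufficiently small in terms of $d$, and put
\[
\delta=\eta^d.
\]
The points of $(\eta/K)\Z$ are called \emph{nodes}. In all estimates involving $\eta$, implied constants may depend on $d$, but not on $\eta$.

We now describe the sliding blocks. In the plane, let $R$ be the interior of
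\[
\big([0,600]\times[0,200]\big)\cup\big([0,1000]\times[200,400]\big),
\]
and let
\[
Z=\big([200,400]\times[0,200]\big)\cup\big([200,800]\times[200,400]\big).
\]
For $|\lambda|\leq1$, put $Z_\lambda=Z+(\lambda,0)\subset\overline R$ and $R_\lambda=R\setminus Z_\lambda$. The set $R_\lambda$ consists of three disjoint open rectangles. One has size $(200+\lambda)\times400$ and two have size $(200-\lambda)\times200$. Hence, for $0\leq t\leq64$,
\begin{equation}\label{dial}
\begin{split}
H_{R_\lambda}(t)&=(200+\lambda-2t)(400-2t)+2(200-\lambda-2t)(200-2t)\\
&=H_{R_0}(t)+2\lambda t.
\end{split}
\end{equation}
A \emph{chamber} is a set $U\times R$ with $U\subset\R^{d-2}$ a $\delta$-cellular set. To \emph{set} the chamber to $\lambda\in[-1,1]$ is to remove the block $\overline U\times Z_\lambda$, leaving $U\times R_\lambda$. The block is a translate of a union of $\delta$-cells. The \emph{total profile} of a finite family of chambers with given settings is the sum of the profiles of the sets $U\times R_\lambda$.

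Call $E:(0,\infty)\to\R$ \emph{admissible} if it is of class $C^{37}$, it satisfies $E(16t)=2E(t)$, and, for some constant $c$, the function $E(t)-ct^{1/4}$ is a polynomial of degree at most $d$ between any two consecutive nodes in $[1,17]$. The next proposition is the main step. It says that one fixed family of chambers can correct every sufficiently small admissible error.

\begin{prop}\label{corr}
There are a family of $O(\eta^{-1})$ chambers, each of diameter $O(1)$, and a function
\[
B(t)=\sum_{k=N}^db_k(64-t)_+^k,\qquad b_k=O(\eta^{-1}),
\]
with the following property. For every admissible $E$ with $|E|\leq\eta^{3999}$ on $[1,17]$, the chambers can be set so that their total profile $H$ satisfies $\Pi H=\Pi B-E$.
\end{prop}

We prove Proposition \ref{corr} in Section \ref{corrproof}. What matters about the exponent $3999$ is that it is independent of $d$ and a little smaller than $N$.

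\subsection{Proof of Theorem \ref{main}}\label{mainproof}

Let $\Delta=\eta^{-2d}\Delta_d$ and $\tau=\eta^{d-4002}$. Let $\Lambda$ be the largest integer multiple of $\eta^{-d}$ with $4\Lambda\leq(1-\tau)\mathcal{L}^d(\Delta)$. We will use
\[
n_0=\Lambda\eta^{d-4000}
\]
copies of the family of chambers in Proposition \ref{corr}. Note that $n_0$ is a positive integer.

\medskip
\emph{Step 1: choosing the cubes.} Rescaling $a$ by $16^k$ in the $k$th term of the series for $\Pi T_a$ gives
\begin{equation}\label{power}
\int_1^{16}\Pi T_a(t)\,a^{-d-3/4}\,da=\int_0^\infty\big(a^d-(a-t)_+^d\big)a^{-d-3/4}\,da=\gamma\,t^{1/4},
\end{equation}
where $\gamma\in(0,\infty)$ depends only on $d$. We will perturb the density $a^{-d-3/4}$ to allow for $B$, and then discretise it.

Fix a smooth function $\varphi$, supported in $(-1,1)$, with integral $1$ and with vanishing moments of orders $1,\dots,d$. Put $\varphi_\eta(a)=\eta^{-1}\varphi((a-4)/\eta)$. For $N\leq k\leq d$, let
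\[
g_k=(-1)^{d-k}\frac{k!}{d!}\,\varphi_\eta^{(d-k)}=O(\eta^{k-d-1}).
\]
Integration by parts gives $\int T_a(t)g_k(a)\,da=\int(a-t)_+^k\varphi_\eta(a)\,da$. This equals $(4-t)_+^k$ if $|t-4|\geq\eta$, and differs from it by $O(\eta^k)$ otherwise. The functions $(64-t)_+^k$ and $\frac12 16^k(4-t)_+^k$ have the same image under $\Pi$. Therefore the function
\[
g=\tfrac12\,\eta^{d-4000}\sum_{k=N}^d16^kb_k\,g_k
\]
satisfies $g=O(\eta^{N-4002})=O(\eta)$ and
\begin{equation}\label{smooth}
\int_1^{16}\Pi T_a(t)\,g(a)\,da=\eta^{d-4000}\,\Pi B(t)+O(\eta^d)\qquad(1\leq t\leq17).
\end{equation}
Taking $t=0$ above shows that $\int a^dg_k(a)\,da=4^k$, and so $\int a^dg(a)\,da=O(\eta\tau)$.

Apply Lemma \ref{quad} to $\rho(a)=a^{-d-3/4}-g(a)$ on each of the $15/\eta$ consecutive intervals of length $\eta$ in $[1,16]$. We obtain positive masses $m_a$ at the nodes $a\in(1,16]$, of total mass $O(1)$. For $t\in[1,17]$, the function $a\mapsto\Pi T_a(t)$ on $[1,16]$ has a Lipschitz derivative of order $d-1$. Indeed, its $d$th derivative is $d!\sum_{k:16^kt>a}2^{-k}=O(1)$. On each of our intervals this function is thus within $O(\eta^d)$ of a polynomial of degree less than $d$. By (\ref{power}) and (\ref{smooth}),
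\[
\sum_am_a\,\Pi T_a(t)+\eta^{d-4000}\,\Pi B(t)=\gamma\,t^{1/4}+O(\eta^d)\qquad(1\leq t\leq17).
\]
For each node $a\in(1,16]$ take $\lfloor2^{-d}\Lambda m_a\rfloor$ open cubes of side $2a$, and let $H_0$ be the sum of the profiles of all these cubes. The rounding causes an error $O(\eta^{-1})$, which is $O(\Lambda\eta^d)$. Hence
\begin{equation}\label{almost}
\Pi H_0(t)+n_0\,\Pi B(t)=\Lambda\gamma\,t^{1/4}+O(\Lambda\eta^d)\qquad(1\leq t\leq17).
\end{equation}
Since $\int_1^{16}a^{-3/4}\,da=4$ and the quadrature is exact for $a^d$, the total volume of the cubes is
\begin{equation}\label{volume}
H_0(0)=\Lambda\big(4+O(\eta\tau)\big)=\big(1-\tau+O(\eta\tau)\big)\mathcal{L}^d(\Delta).
\end{equation}

\medskip
\emph{Step 2: removing the error.} The function
\[
E(t)=n_0^{-1}\big(\Pi H_0(t)+n_0\,\Pi B(t)-\Lambda\gamma\,t^{1/4}\big)
\]
is admissible, by the remarks on $\Pi$ at the start of Section \ref{prelim}. By (\ref{almost}) it is $O(\eta^{4000})$ on $[1,17]$, so Proposition \ref{corr} applies. Give each of the $n_0$ copies of the family the resulting settings. Then the sum $H_1$ of $H_0$ and the total profile of all the chambers satisfies
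\begin{equation}\label{exact}
\Pi H_1(t)=\Lambda\gamma\,t^{1/4}\qquad\text{for all }t>0.
\end{equation}

\medskip
\emph{Step 3: packing.} Call a closed cube of the grid of mesh $\eta^{-d}$ a \emph{container} if it lies in the interior of $\Delta$. The containers have total volume $(1-O(\eta^d))\mathcal{L}^d(\Delta)$.

We use each container for cubes of one size only. Put a regular array of boxes of side $2a+2\delta$ in the container, starting at a corner, and put a cube of side $2a$ concentrically in each box. In a full container the cubes occupy a proportion $1-O(\eta^d)$ of the volume. At most $O(\eta^{-1})$ containers are partly filled, and their total volume is $O(\eta^d)\mathcal{L}^d(\Delta)$.

There are $O(n_0\eta^{-1})=O(\eta\tau)\mathcal{L}^d(\Delta)$ chambers, of bounded diameter. After translation by vectors in $2\delta\Z^d$, they fit with disjoint closures into the interiors of containers of total volume $O(\eta\tau)\mathcal{L}^d(\Delta)$. By (\ref{volume}), the containers needed for the cubes and chambers together have volume $(1-\tau+O(\eta\tau))\mathcal{L}^d(\Delta)$. So there are enough containers when $\eta$ is small.

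The cubes and chambers are now $\delta$-cellular sets with disjoint closures in the interior of $\Delta$. Their complement in $\Delta$ is a union of $\delta$-cells. Let $\mathcal{S}$ consist of these cells and the translated cells which make up the blocks $\overline U\times Z_\lambda$. The simplices in $\mathcal{S}$ have disjoint interiors, cover $\partial\Delta$, and are similar to $\Delta$ with ratio $r=\eta^{3d}$. Their complement $G$ in $\Delta$ has profile $H_1$. By (\ref{volume}) they occupy a proportion at most $2\tau$ of $\Delta$. With $s=d-1/4$, it follows that
\begin{equation}\label{moran}
|\mathcal{S}|\,r^s\leq2\tau r^{-1/4}=2\eta^{d/4-4002}<\tfrac12.
\end{equation}

\medskip
\emph{Step 4: the IFS.} Any of our simplices can be split into $16^d$ simplices similar to it with ratio $1/16$. This does not change $G$. Let $\Sigma$ be the sum, over all the simplices, of the $s$th powers of their ratios to $\Delta$. Since $16^{d-s}=2$, splitting a simplex of ratio $r'$ increases $\Sigma$ by $(r')^s$, which is a power of $1/2$.

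Set aside one simplex of $\mathcal{S}$. Split a second one, and set its pieces aside too. By (\ref{moran}) we still have $\Sigma<1$, and $\Sigma$ is an integer multiple of $r^s$. Now repeatedly split a largest simplex among those not set aside. The successive increments of $\Sigma$ are non-increasing powers of $1/2$, beginning with $r^s$. So at each stage $1-\Sigma$ is an integer multiple of the next increment. Also $\Sigma\to\infty$, because each complete round of splitting doubles the contribution of the simplices not set aside. Hence $\Sigma=1$ at some stage, and we stop there.

For each of the resulting simplices choose a similarity $S_i$ which maps $\Delta$ onto it. This IFS satisfies the OSC with the interior of $\Delta$, and (1) holds. Both $r$ and $r/16$ occur among its ratios, so Lemma \ref{renewal} applies. Together with (\ref{exact}), it gives (2).

\medskip
\emph{Step 5: other generating systems.} By the proof of Lemma \ref{renewal}, the bounded components of $\R^d\setminus F$ are the images under the maps $S_{\mathbf{i}}$ of the finitely many components of the polyhedron $G$. Their diameters therefore lie in finitely many cosets of the multiplicative group $16^{\Z}$.

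Let $\{S_k'\}$ be any IFS with self-similar set $F$ which satisfies the OSC, and choose its open set $U$ to meet $F$. Then $U$ contains some $S_{\mathbf{i}}(\Delta)$, and hence the closure of a bounded component $\Omega$ of $\R^d\setminus F$. Since $F\subseteq\overline U$, every composition $S'$ of the maps $S_k'$ satisfies $F\cap S'(U)=S'(F\cap U)$. Thus the connected open set $S'(\Omega)$ misses $F$ and has its boundary in $F$, so it is a component of $\R^d\setminus F$. Applying this to the powers of $S_k'$, we see that two different powers of its ratio lie in the same coset of $16^{\Z}$. So every ratio is a rational power of $16$, which proves (3). \hfill\qed

\subsection{Proof of Theorem \ref{cond}}\label{condproof}

The $d$ central sections of a cube parallel to its faces cut it into $2^d$ equal cubes. If the cube has side $2a$, then removing these sections changes its profile by $4^dT_{a/2}-2^dT_a$. The image of this function under $\Pi$ is not smooth at $a$, because $a\notin16^{\Z}(a/2)$. In particular it is not a multiple of $t^{1/4}$.

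For (1), take the IFS constructed above, and let $C$ be the union of the closed central sections of one of its cubes. The claim follows from (\ref{exact}) and Lemma \ref{renewal}.

For (2), replace $2^d$ equal cubes in Step 3 by one cube of twice the side, placed in a container of its own. Steps 3 and 4 are otherwise unchanged. Let $C$ be the union of the closed central sections of the new cube. Now $H_{G\setminus C}=H_1$, while $\Pi H_G$ is not a multiple of $t^{1/4}$, and Lemma \ref{renewal} applies again. In both cases the COSC holds with the interior of $\Delta$. \hfill\qed

\subsection{Proof of Proposition \ref{corr}}\label{corrproof}

We first write down a system of quadrics which performs the required arithmetic. We then show that chambers can realise signed integrals over the region outside these quadrics, and finally we choose the integrand.

\subsubsection*{A system of quadrics}

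In the sixteen variables $z,c_1,\dots,c_5,x_1,\dots,x_{10}$, consider the ten quadratic forms
\begin{align*}
\phi_1&=x_1^2-2c_1z, & \phi_8&=2zx_8-c_2^2,\\
\phi_2&=x_2^2-2c_2x_1, & \phi_9&=2c_2x_9+2c_1z-c_5^2,\\
\phi_3&=2c_3x_3-2c_2x_2+2c_1c_4, & \phi_{10}&=2x_9x_{10}-c_2^2,\\
\phi_i&=2c_2x_i-x_{i-1}^2\quad(4\leq i\leq7).
\end{align*}
No variable occurs in two terms of the same form. Using
\[
2xx'=\Big(\frac{x+x'}{\sqrt2}\Big)^2-\Big(\frac{x-x'}{\sqrt2}\Big)^2
\]
and collecting the positive and negative squares, write $\phi_i=Q_i-Q_i'$. Each of $Q_i,Q_i'$ is a sum of squares of orthonormal linear forms of the type $x$ or $(x\pm x')/\sqrt2$. Moreover, $Q_i+Q_i'$ is the sum of the squares of the variables occurring in $\phi_i$.

Introduce ten more variables $v_1,\dots,v_{10}$, and define $\Psi:(0,\infty)^{26}\to\R^{26}$ by
\[
\Psi(z,c,x,v)=\big(z,\ c,\ (v_i+Q_i)_{i=1}^{10},\ (v_i+Q_i')_{i=1}^{10}\big).
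\]
The form $\phi_i$ depends only on $z,c,x_1,\dots,x_i$, and it is strictly increasing in $x_i$ on the positive orthant. It follows that $\Psi$ is a diffeomorphism onto its image, with Jacobian of absolute value
\[
J=\prod_{i=1}^{10}\frac{\partial\phi_i}{\partial x_i}=2^{10}c_2^5c_3\,z\,x_1x_2x_9.
\]

\begin{lma}\label{corner}
There is a fixed linear differential operator $\mathcal{D}$ on $\R^{26}$, of order $36$ and with polynomial coefficients, with the following property. Let $W$ be of class $C^{36}$ with compact support in $(0,\infty)^{26}$, let $\bar c\in\R^5$ and let $t\geq0$. Then the integral of $\mathcal{D}W\prod_{k=1}^5(c_k-\bar c_k)_+^2$ over the set
\[
\{z>t,\quad v_i+Q_i>t^2\ \text{ and }\ v_i+Q_i'>t^2\ \text{ for all }i\}
\]
equals the value of $J^{72}W$ at $\Psi^{-1}(t,\bar c,t^2,\dots,t^2)$. If there is no such point, the integral is zero.
\end{lma}

\begin{proof}
Write $(z,c,\psi_1,\dots,\psi_{20})$ for the coordinates given by $\Psi$. In these coordinates let
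\[
\partial=\partial_z\prod_{k=1}^5\partial_{c_k}^3\prod_{i=1}^{20}\partial_{\psi_i},
\]
and define $\mathcal{D}W=2^{-5}J\,\partial(J^{72}W)$. By Cramer's rule, each of the $36$ factors of $\partial$ is $J^{-1}$ times a polynomial vector field in the original variables. It therefore maps $J^mf$ to $J^{m-2}$ times a first order expression in $f$ with polynomial coefficients. So $\mathcal{D}$ has polynomial coefficients.

Now change variables by $\Psi$, which absorbs the factor $J$, and extend $(J^{72}W)\circ\Psi^{-1}$ by zero. Integrate in one variable at a time, using the identities $\int_a^\infty f'=-f(a)$ and $\int f'''(c)(c-a)_+^2\,dc=-2f(a)$ for compactly supported $f$. The constants multiply to $(-1)^{21}(-2)^5=2^5$.
\end{proof}

\subsubsection*{Realising signed integrals}

We will substitute $v_i=y_i^2$. Write $X=(X_1,\dots,X_{26})=(z,c,x,y)$ and
\[
Y(t)=\{X:\ z>t,\quad y_i^2+Q_i>t^2\ \text{ and }\ y_i^2+Q_i'>t^2\ \text{ for all }i\}.
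\]
Fix an integer $L\geq\max\{1000,64/t_{26}\}$, and put
\[
j=(d-N-28)/2.
\]
Given a finite set $A\subset\R$, call a function of $X$ \emph{$A$-elementary} if it is a product of at most $j$ factors, each of the form $X_i$ or $(X_i-a)_+^2$ with $a\in A$.

\begin{lma}\label{signed}
Let $A\subset2\delta\Z\cap[0,900]$ have $O(1)$ elements. There are a family of $O(1)$ chambers of diameter $O(1)$, and a linear combination $B_A$ of the functions $(64-t)_+^k$, $N\leq k\leq d$, with coefficients $O(1)$, such that the following holds. Let $w$ be a linear combination of $A$-elementary functions, with coefficients whose absolute values sum to at most $\eta$. Suppose that $w$ is supported in $[0,900]^{26}$. Then the chambers can be set so that their total profile is
\[
B_A(t)+t\,(64-t)_+^N\int_{Y(t)}w\qquad(t\geq0).
\]
\end{lma}

\begin{proof}
All our chambers will have a factor $(0,128)^N$, so their profiles vanish for $t\geq64$. Assume that $0\leq t\leq64$.

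We first express $Y(t)$ in terms of cellular sets. Each of $y_i^2+Q_i$ and $y_i^2+Q_i'$ has the form $y_i^2+f_1^2+\dots+f_m^2$, where $y_i,f_1,\dots,f_m$ are orthonormal linear forms. For any function $h$ and any real number $f$,
\[
h(f^2)=h(f_+^2)+h\big((-f)_+^2\big)-h(0).
\]
Apply this to $f_1,\dots,f_m$ in turn. Where $y_i\geq0$, it expresses the indicator of $\{y_i^2+\sum_kf_k^2>t^2\}$ as a signed sum of indicators of sets $\{\dist(X,\Gamma)>t\}$. Here $\Gamma$ is a cone defined by $y_i\leq0$ and, for each $k$, at most one of the inequalities $\pm f_k\leq0$. Such a cone has non-empty interior and is a union of $L$-cells. Multiplying out the twenty signed sums, we obtain a fixed finite list of $L$-cellular sets of the form
\[
\Omega=(-L,L)^{26}\setminus\big(\{z\leq0\}\cup\Gamma_1\cup\dots\cup\Gamma_{20}\big),
\]
with fixed signs, such that
\begin{equation}\label{valuation}
\int_{Y(t)}w=\sum_\Omega\pm\int_{\Omega[t]}w
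\end{equation}
whenever $w$ is supported in $[0,900]^{26}$. The faces of the box play no role here, since $L-64>900$.

Next let $A'=A\cup\{-L,-2L,-3L\}$ and $\alpha_a(x)=(x-a)|x-a|$. On $(-L,L)$, the functions $\alpha_{-L},\alpha_{-2L},\alpha_{-3L}$ form a basis for the polynomials of degree at most two. Also $2(x-a)_+^2=\alpha_a(x)+(x-a)^2$. So, on $(-L,L)^{26}$, every $A$-elementary function is a linear combination with coefficients $O(1)$ of the $O(1)$ products
\[
\alpha(X)=\prod_{l=1}^j\alpha_{a_l}(X_{i_l}),\qquad a_l\in A',\quad1\leq i_l\leq26.
\]

Fix one set $\Omega$ from the list and one such product $\alpha$. Put $M=4L+200$. For each $e\in\{-1,1\}^j$, let $U_e\subset\R^{d-2}$ be the product of $(0,128)^N$ with
\[
\big\{(X,p,q)\in\Omega\times\R^j\times\R^j:\ |q_l|<p_l<M\ \text{ and }\ p_l>e_l(a_l-X_{i_l})\ \text{ for all }l\big\}.
\]
This set is $\delta$-cellular and has diameter $O(1)$. The distance to the complement of an intersection is the least of the distances to the individual complements. So a point of the displayed set has distance greater than $t$ from its complement exactly when $X\in\Omega[t]$ and, for all $l$,
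\[
p_l-\sqrt2\,t>\max\{|q_l|,\ e_l(a_l-X_{i_l})\},\qquad p_l<M-t.
\]
Write $\ell(t)=M-(1+\sqrt2)t$, so that $\ell(t)\geq4L\geq|a_l-X_{i_l}|$. For fixed $X$, the allowed pairs $(p_l,q_l)$ form a set of area
\[
\ell(t)^2-\big(e_l(a_l-X_{i_l})\big)_+^2.
\]
The areas for $e_l=1$ and $e_l=-1$ have sum $2\ell(t)^2-(X_{i_l}-a_l)^2$ and difference $\alpha_{a_l}(X_{i_l})$.

Given $\lambda\in[-1,1]$, set the chamber $U_e\times R$ to $\lambda e_1\cdots e_j$. By (\ref{dial}), these $2^j$ chambers have total profile
\[
2^N(64-t)^N\bigg(H_{R_0}(t)\int_{\Omega[t]}\prod_{l=1}^j\big(2\ell(t)^2-(X_{i_l}-a_l)^2\big)\,dX+2\lambda t\int_{\Omega[t]}\alpha\bigg).
\]
The first term in the large brackets does not depend on $\lambda$. By Lemma \ref{poly} and the choice of $L$, it is a polynomial on $[0,64]$ of degree at most $2+26+2j=d-N$. It is $O(1)$ there, so its coefficients in powers of $64-t$ are $O(1)$.

Take these chambers for all pairs $(\Omega,\alpha)$, and let $B_A$ be their total profile when every setting is zero. Given $w$, expand it in the products $\alpha$ and use (\ref{valuation}). This gives the required total profile with one parameter $\lambda=O(\eta)$ for each pair. These parameters lie in $[-1,1]$ when $\eta$ is small.
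\end{proof}

\subsubsection*{Choosing the integrand}

Let $\theta(x)$ be the constant multiple of $\int_0^x\sigma_+^{37}(1-\sigma)_+^{37}\,d\sigma$ which equals $1$ for $x\geq1$. It vanishes for $x\leq0$, and it is a linear combination of the functions $x_+^m$ and $(x-1)_+^m$ with $38\leq m\leq75$.

Put $n=15/\eta$. Let $a_i=1+i\eta$ for $0\leq i\leq n$, and let $a_{n+1}=16+16\eta$. Define
\[
\theta_i(t)=\theta\Big(\frac{t-a_i}{a_{i+1}-a_i}\Big)\quad(0\leq i\leq n),\qquad\beta_i=\theta_i-\theta_{i+1}\quad(0\leq i<n).
\]
Then $\beta_i$ vanishes outside $[a_i,a_i+17\eta]$, and $\sum_i\beta_i(t)=\theta_0(t)-\theta_0(t/16)$. Hence $\sum_{k\in\Z}\sum_i\beta_i(16^kt)=1$ for $t>0$. For admissible $E$, it follows that
\[
\Pi\Big(\sum_i\beta_iE\Big)=-E.
\]
Fix $i$, and write $\beta=\beta_i$ and $I=[a_i,a_i+17\eta]\subset[1,17]$. It suffices to find a set $A$ as in Lemma \ref{signed}, \emph{independent of $E$}, such that for each $E$ as in Proposition \ref{corr} some function $w$ allowed by that lemma satisfies
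\begin{equation}\label{goal}
t\,(64-t)_+^N\int_{Y(t)}w=\beta(t)E(t)\qquad(t\geq0).
\end{equation}
Indeed, we then take the union of the $n$ families of chambers, and let $B$ be the sum of the functions $B_A$.

\medskip
\emph{Step 1: magnifying the error.} Choose $u\in\eta\Z$ so that
\[
\xi(t)=\frac{t^{1/4}-u}{\eta}
\]
satisfies $1\leq\xi(a_i)\leq2$. On $I$ we have $1/(40\eta)\leq\xi'\leq1/(4\eta)$, and so $1\leq\xi\leq7$. Since $t=(u+\eta\xi)^4$, between consecutive nodes of $I$ the function $E$ is a polynomial in $\xi$ of degree at most $4d$. This polynomial is bounded by $\eta^{3999}$ on a subinterval of $[1,7]$ of length at least $1/(40K)$. So its coefficients are $O(\eta^{3999})$.

At a node $b$ in the interior of $I$, the two adjacent pieces differ by a polynomial in $t$ of degree at most $d$. This difference is $O(\eta^{3999})$ on $I$, so its coefficients in powers of $(t-b)/\eta$ are $O(\eta^{3999})$. It is divisible by $(t-b)^{38}$ because $E$ is of class $C^{37}$, and the quotient is $O(\eta^{3961})$ on $I$. Therefore
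\begin{equation}\label{expand}
E(t)=P(\xi(t))+\sum_b(t-b)_+^{38}P_b(\xi(t))\qquad(t\in I),
\end{equation}
where $b$ runs over the $O(1)$ interior nodes of $I$, and $P$ and the $P_b$ are polynomials of degree at most $4d$ with coefficients $O(\eta^{3961})$.

\medskip
\emph{Step 2: solving the quadrics.} Let $\kappa=2^{-50}$ and
\[
\bar c=\big(\kappa^2/2,\ \kappa/2,\ \kappa\eta/2,\ u,\ 8\kappa\big).
\]
For $z=t\in I$ and $c=\bar c$, the equations $\phi_1=\dots=\phi_{10}=0$ have the positive solution
\begin{gather*}
x_1=\kappa t^{1/2},\qquad x_2=\kappa t^{1/4},\qquad(x_3,\dots,x_7)=\kappa\,(\xi,\xi^2,\xi^4,\xi^8,\xi^{16}),\\
x_8=\frac{\kappa^2}{8t},\qquad x_9=\kappa(64-t),\qquad x_{10}=\frac{\kappa}{8(64-t)}.
\end{gather*}
Each form $\phi_k$ involves at most one of $z$ and $c_4$, both of which lie in $(0,t]$. It involves at most five other variables, all smaller than $1/10$. At our solution we therefore have $Q_k=Q_k'\leq t^2/2+1/40$, and $v_k=t^2-Q_k$ lies in $[1/4,289]$. These values define the point
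\[
\zeta(t)=\Psi^{-1}(t,\bar c,t^2,\dots,t^2)\qquad(t\in I).
\]
For small $\eta$ all its coordinates lie in $[4\eta^2,400]$. Direct substitution gives
\begin{equation}\label{jac}
J\cdot x_2x_8^2x_{10}=\kappa^{15}\eta/32\qquad\text{at }\zeta(t).
\end{equation}

Replace each power $\xi^{16m+m'}$, $0\leq m'\leq15$, in $P$ and $P_b$ by $(x_7/\kappa)^m(x_3/\kappa)^{m'}$. We get polynomials $\tilde P$ and $\tilde P_b$ in $(x_3,x_7)$, with coefficients $O(\eta^{3961})$, whose values at $\zeta(t)$ are $P(\xi(t))$ and $P_b(\xi(t))$. Their degrees are at most $d/4+15$. It is this reduction of degree which allows the construction to fit into $\R^d$.

\medskip
\emph{Step 3: the integrand.} The function
\[
\chi(x)=\theta\Big(\frac{x-\eta^2}{3\eta^2}\Big)-\theta\Big(\frac{x-400}{500}\Big)
\]
equals $1$ on $[4\eta^2,400]$ and vanishes outside $[\eta^2,900]$. Define
\[
\begin{split}
W(z,c,x,v)=\omega\,(x_2x_8^2x_{10})^{72}\,x_8\,x_{10}^N\ &\beta(z)\Big(\tilde P+\sum_b(z-b)_+^{38}\tilde P_b\Big)\\
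&\times\prod_{k=1}^5\chi(c_k)\prod_{k=1}^{10}\chi(x_k)\chi(v_k).
\end{split}
\]
By (\ref{expand}), (\ref{jac}) and the formulae for $x_8$ and $x_{10}$, there is a constant $\omega=O(\eta^{-72})$ for which
\[
t\,(64-t)^N(J^{72}W)(\zeta(t))=\beta(t)E(t)\qquad(t\in I).
\]
The function $W$ is of class $C^{37}$, has compact support in $(0,\infty)^{26}$, and vanishes when $z\notin I$. If all $y_k>0$, put
\[
w(z,c,x,y)=(\mathcal{D}W)(z,c,x,y_1^2,\dots,y_{10}^2)\prod_{k=1}^5(c_k-\bar c_k)_+^2\prod_{k=1}^{10}2y_k,
\]
and put $w=0$ otherwise. Then $w$ is supported in $[0,900]^{26}$. The substitution $v_k=y_k^2$ and Lemma \ref{corner} give (\ref{goal}), both sides being zero when $t\notin I$.

\medskip
\emph{Step 4: size and degree.} It remains to check that $w$ is allowed by Lemma \ref{signed}. Let $A$ consist of the nodes in $I$, the coordinates of $\bar c$, and the numbers
\[
\eta^2,\quad4\eta^2,\quad400,\quad900,\quad\eta,\quad2\eta,\quad20,\quad30.
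\]
This set has $O(1)$ elements and does not depend on $E$. For small $\eta$ it lies in $2\delta\Z\cap[0,900]$.

Expand $\beta$ and the $25$ factors $\chi$ in truncated powers $(x-a)_+^m$. The coefficients are $O(\eta^{-75})$ for $\beta$ and $O(\eta^{-150})$ for $\chi$. Thus $W$ is a sum of $O(1)$ terms, each a monomial times a product of truncated powers with $a\in A$ and $m\geq38$. The coefficients of these terms are
\[
O\big(\eta^{3961-72-75-25\cdot150}\big)=O(\eta^{64}).
\]
Count $(x-a)_+^m$ as having degree $m$. Since $N\leq4005$, the total degree of each term exceeds $d/4$ by at most an absolute constant. Each term contains exactly one truncated power of each $v_k$, and has degree at most $75$ in $v_k$.

The operator $\mathcal{D}$ has order $36$ and depends on neither $d$ nor $\eta$. By the Leibniz rule, $\mathcal{D}W$ has a description of the same kind, with exponents $m\geq2$ and with degrees increased by at most an absolute constant. For the substitution $v_k=y_k^2$ we use
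\[
\mathbf{1}_{\{y>0\}}\,(y^2-a^2)_+^m=(y-a)_+^m(y+a)^m,\qquad a\in\{\eta,2\eta,20,30\}.
\]
This substitution and the remaining factors in $w$ again raise the degree by at most an absolute constant. Finally, write $(x-a)_+^m=(x-a)_+^2(x-a)^{m-2}$ and expand.

We find that $w$ is a linear combination, with coefficients $O(\eta^{64})$, of $O(1)$ products of factors $X_k$ and $(X_k-a)_+^2$ with $a\in A$. Each product has at most $d/4+C_1$ factors, where $C_1$ is an absolute constant. Choose
\[
d_0\geq\max\{20000,\ 4C_1+8066\}.
\]
Then $d/4+C_1\leq(d-4033)/2\leq j$, so these products are $A$-elementary. For small $\eta$, the absolute values of their coefficients sum to at most $\eta$. So Lemma \ref{signed} applies to $w$, and Proposition \ref{corr} is proved. \hfill\qed

\begin{thebibliography}{99}

\bibitem{BFM} S. Baker, J. M. Fraser and A. M\'ath\'e, Inhomogeneous self-similar sets with overlaps, \emph{Ergodic Theory Dynam. Systems} \textbf{39} (2019), 1--18.

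\bibitem{barndemko} M. F. Barnsley and S. Demko, Iterated function systems and the global construction of fractals, \emph{Proc. Roy. Soc. London Ser. A} \textbf{399} (1985), 243--275.

\bibitem{falconer} K. J. Falconer, On the Minkowski measurability of fractals, \emph{Proc. Amer. Math. Soc.} \textbf{123} (1995), 1115--1124.

\bibitem{fraser} J. M. Fraser, Inhomogeneous self-similar sets and box dimensions, \emph{Studia Math.} \textbf{213} (2012), 133--156; arXiv:1301.1881.

\bibitem{gatzouras} D. Gatzouras, Lacunarity of self-similar and stochastically self-similar sets, \emph{Trans. Amer. Math. Soc.} \textbf{352} (2000), 1953--1983.

\bibitem{hutchinson} J. E. Hutchinson, Fractals and self-similarity, \emph{Indiana Univ. Math. J.} \textbf{30} (1981), 713--747.

\bibitem{KM} M. Kapovich and J. J. Millson, Universality theorems for configuration spaces of planar linkages, \emph{Topology} \textbf{41} (2002), 1051--1107.

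\bibitem{KK} M. Kesseb\"ohmer and S. Kombrink, Fractal curvature measures and Minkowski content for self-conformal subsets of the real line, \emph{Adv. Math.} \textbf{230} (2012), 2474--2512.

\bibitem{KPW} S. Kombrink, E. P. J. Pearse and S. Winter, Lattice-type self-similar sets with pluriphase generators fail to be Minkowski measurable, \emph{Math. Z.} \textbf{283} (2016), 1049--1070.

\bibitem{KW} S. Kombrink and S. Winter, Lattice self-similar sets on the real line are not Minkowski measurable, \emph{Ergodic Theory Dynam. Systems} \textbf{40} (2020), 221--232.

\bibitem{lalley} S. P. Lalley, The packing and covering functions of some self-similar fractals, \emph{Indiana Univ. Math. J.} \textbf{37} (1988), 699--710.

\bibitem{lapidus} M. L. Lapidus, Vibrations of fractal drums, the Riemann hypothesis, waves in fractal media, and the Weyl--Berry conjecture, in \emph{Ordinary and Partial Differential Equations IV}, Pitman Res. Notes Math. Ser. 289, Longman, 1993, 126--209.

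\bibitem{LPW} M. L. Lapidus, E. P. J. Pearse and S. Winter, Minkowski measurability results for self-similar tilings and fractals with monophase generators, \emph{Contemp. Math.} \textbf{600} (2013), 185--203.

\bibitem{LP} M. L. Lapidus and C. Pomerance, The Riemann zeta-function and the one-dimensional Weyl--Berry conjecture for fractal drums, \emph{Proc. London Math. Soc.} (3) \textbf{66} (1993), 41--69.

\bibitem{LRZ} M. L. Lapidus, G. Radunovi\'c and D. \v{Z}ubrini\'c, \emph{Fractal Zeta Functions and Fractal Drums}, Springer, 2017.

\bibitem{LvF} M. L. Lapidus and M. van Frankenhuijsen, \emph{Fractal Geometry, Complex Dimensions and Zeta Functions}, 2nd ed., Springer, 2013.

\bibitem{mnev} N. E. Mn\"ev, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, in \emph{Topology and Geometry: Rohlin Seminar}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

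\bibitem{OR} V. Orgov\'anyi and A. Rutar, Two-scale branching functions and inhomogeneous attractors, preprint, 2025.

\bibitem{schief} A. Schief, Separation properties for self-similar sets, \emph{Proc. Amer. Math. Soc.} \textbf{122} (1994), 111--115.

\end{thebibliography}

\end{document}
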